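\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\D}{\slashed{D}}
\newcommand{\ds}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Integral Formula for the Characteristic Cauchy Problem,\\
One Generator at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
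Abstract: We give a short proof of Joudioux's formula, which expresses a
massless field of any spin on a curved space-time through its values on a light
cone. The field is written as an integral, over the fixed sphere of null
directions at the vertex, of the Li\'enard--Wiechert fields of single
generators. The formula then follows from the product rule. Penrose's flat
formula is deduced from its spin $\frac12$ case by spin lowering.\\
R\'esum\'e: Cet article contient une preuve courte de la formule de Joudioux,
qui exprime un champ sans masse de spin quelconque sur un espace-temps courbe
\`a l'aide de ses valeurs sur un c\^one de lumi\`ere. Le champ est obtenu en
superposant les champs de Li\'enard--Wiechert des g\'en\'eratrices. La formule
de Penrose se ram\`ene au spin $\frac12$ par abaissement du spin.
\end{quote}

In Minkowski space, a massless field inside a future light cone is given at a
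point $q$ by an integral over the sphere $\sigma(q)$ in which that cone meets
the past cone of $q$. For arbitrary spin this formula dates from Penrose's work
of 1963 (\cite{Pe}; see also \cite[\S5.11]{PR}). On a curved background,
Friedlander \cite{Fr} treated the same problem for the wave equation by means of
Hadamard's fundamental solution. Joudioux \cite{Jo} brought the two together and
extended Penrose's formula to curved space-times and to all spins. More
recently, Lupo \cite{Lu} represented scalar waves with characteristic data by
Green operators in a global setting.

Our aim is a simpler proof of Joudioux's theorem. Given a point $p_0$ and a
solution of
\[
\D u=0\quad\text{in the future of }p_0,
\]
the task is to compute $u(q)$ from the Clifford product $l\cdot u$ on the cone
$\cC^+(p_0)$, where $l$ is tangent to the generators. As in \cite{Jo}, the
solution is given. For its existence in spin $\frac12$, see H\"afner and Nicolas
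\cite{HN}.

The proof in \cite{Jo} sets up a calculus of spinor distributions and
bidistributions, pairs two distributions carried by cones, and differentiates
the resulting integrals over the moving surface $\sigma(q)$. This uses a null
tetrad, the Leray form of the intersection, the mean curvature of $\sigma(q)$
and the first variation of its area. The framework is then adapted to higher
spin. Penrose's formula is reached through the constraint equations,
integrations by parts on $\sigma(q)$ and a cancellation of binomial sums.

We fix one generator of $\cC^+(p_0)$ and do the whole computation there. The
future cones of its points are the level sets of a smooth function, the retarded
time. The contribution of the generator is therefore given by Fubini's theorem,
and it is differentiated by the product rule. Green's identity shows that these
contributions add up to $u$. Only ordinary integrals occur, the extrinsic
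geometry of $\sigma(q)$ is not needed, and one computation serves for every
spin. In the flat case, one contraction with a twistor replaces the constraint
equations and the sums. The argument also covers $C^1$ solutions and data that
do not vanish near the vertex.

We quote one analytic result, the classical form of the fundamental solution of
a wave operator. It is quoted in \cite{Jo} too, and it defines the coefficients
that appear in the statement. The other tools are also classical. The
retarded-time computation is that of the Li\'enard--Wiechert potential, done for
timelike curves in curved space by DeWitt and Brehme \cite{DB} (see
\cite[\S18.2]{PPV}). The inversion of $\D$ through its square is used in
\cite{Di,Jo}, the parametrization of $\sigma(q)$ by generators appears in
\cite{Pe,Jo}, and spin lowering is due to Penrose \cite[\S6.4]{PR}.

Section 1 collects the background. Section 2 proves the formula for a general
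Dirac operator and writes it out for Dirac spinors. Section 3 reads off the case
of spin $\frac n2$ and derives Penrose's formula.

\tableofcontents

\bigskip
\noindent\textbf{Notations and conventions.}
\begin{enumerate}
\item Space-time:
\begin{itemize}
\item $g$ is a smooth metric of signature $(+,-,-,-)$ on an oriented,
time-oriented, geodesically convex domain $\Omega_0$, with volume measure $\mu$.
\item $\cC^\pm(p)$ are the null cones of $p$, $\cI^\pm(p)$ are the open regions
inside them, and $\cJ^\pm=\cI^\pm\cup\cC^\pm$. (The letters $\cI$ and $\cJ$ are
exchanged in \cite{Jo}.)
\item We work in a causal domain $\Omega\subset\Omega_0$ in the sense of
\cite{Fr}: a connected open set such that $\cJ^+(p)\cap\cJ^-(q)$ is a compact
subset of $\Omega$ for all $p,q\in\Omega$. See concluding remark 1.
\item For $q\in\cI^+(p_0)$, we put $\sigma(q)=\cC^+(p_0)\cap\cC^-(q)$, with area
measure $\mu_\sigma$, and $\cD(q)=\cC^+(p_0)\cap\cJ^-(q)$.
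\end{itemize}
\item Distance and measures:
\begin{itemize}
\item $X=\exp_p^{-1}q$, $\Gamma(q,p)=g(X,X)$ and $\Gamma_0=\Gamma(\cdot,p_0)$.
By the Gauss lemma, $\nabla^p\Gamma=-2X$, and $\nabla^q\Gamma$ is the parallel
transport of $2X$ to $q$.
\item The Leray measure $\mu_F$ on the level sets of a function $F$ is defined
by $\mu=\ud F\,\mu_F$.
\end{itemize}
\item Spinors: we follow \cite{PR}. Bold indices are numerical, and a spin frame
$\eps_{\mathbf A}^A=(o^A,\iota^A)$ satisfies $o_A\iota^A=1$.
\end{enumerate}

\section{Geometric and analytic background}

\subsection{Dirac operators}

Let $E$ be a complex vector bundle over $\Omega$ with a connection and a
parallel Clifford multiplication, so that $v\cdot v\cdot u=g(v,v)u$. Its Dirac
operator is $\D u=g^{ab}\,\partial_a\cdot\nabla_bu$. By the Clifford relation,
$\D^2$ differs from $\nabla^a\nabla_a$ by a curvature term of order zero. The
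transpose $\D^*$ acts on sections $\beta$ of the dual bundle $E^*$ by
$\langle\D^*\beta,u\rangle=-g^{ab}\langle\nabla_a\beta,\partial_b\cdot u\rangle$.
The Leibniz rule gives Green's identity
\begin{equation}\label{green}
\langle\beta,\D u\rangle-\langle\D^*\beta,u\rangle=\dv J,
\qquad\text{where } g(J,v)=\langle\beta,v\cdot u\rangle .
\end{equation}
The basic example is $\ds_{Dirac}=\ds_A\oplus\ds^{A'}$, with
\begin{equation}\label{cliff}
v\cdot(\phi_A,\psi^{A'})=i\sqrt2\,\big(v_{AA'}\psi^{A'},\,-v^{AA'}\phi_A\big).
\end{equation}
Its Dirac operator is obtained by writing $\nabla$ in place of $v$.

\subsection{The fundamental solution of the wave operator}

Let $\tau(q,p):E_p\to E_q$ be parallel transport along the geodesic from $p$ to
$q$, and let $j(q,p)$ be the Jacobian of $\exp_p$ at $X$. Put
\[
k=\frac1{2\pi\sqrt{j}},\qquad U=k\,\tau .
\]
The forward fundamental solution of $\D^2$ has the form
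$U\delta^+(\Gamma)+VH^+(\Gamma)$, and this defines the tail $V$. We use this
fact in the following form.

\begin{theorem}[Hadamard, Friedlander]\label{hadamard}
There is a kernel $V(q,p):E_p\to E_q$, smooth up to the boundary on
$\{q\in\cJ^+(p)\}$, with the following property. For each
$\eta\in C_0^\infty(\Omega,E^*)$, the section
\begin{equation}\label{G}
G\eta(p)=\int_{\cC^+(p)}\eta(q)\,U(q,p)\,\mu_{\Gamma(\cdot,p)}(q)
+\int_{\cJ^+(p)}\eta(q)\,V(q,p)\,\mu(q)
\end{equation}
is the unique smooth solution $\beta$ of $(\D^*)^2\beta=\eta$ supported in the
causal past of a compact set.
\end{theorem}

See \cite[Theorem 4.5.1 and \S5.5]{Fr} and, for general bundles,
\cite[Chapter III]{Gu}. The passage from the fundamental solution to the unique
solution $G\eta$ is in \cite[Theorems 3.1.1 and 3.3.1]{BGP}. For spinor fields on
Minkowski space, $k=1/2\pi$ and $V=0$.

\subsection{The initial cone}

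Choose one future null vector $l_\omega$ in each null direction $\omega\in S^2$
at $p_0$, smoothly in $\omega$. The generators of $\cC^+(p_0)$ are the curves
$\gamma_\omega(s)=\exp_{p_0}(s\,l_\omega)$, $s\ge0$, and we put
$l=\dot\gamma_\omega$. Let $a(s,\omega)\,\ud\omega$ be the area element of the
sections $s=\text{const}$. The convergence $\rho$ of the generators is defined
by
\begin{equation}\label{rho}
\partial_sa=-2\rho\,a .
\end{equation}
Since $l$ is orthogonal to the cone, any graph $s=h(\omega)$ has area element
$a(h(\omega),\omega)\,\ud\omega$.

Let $\nu$ be the null normal to the sections with $g(l,\nu)=1$. It points into
$\cI^+(p_0)$, and $\nu\lrcorner\mu$ induces the measure $a\,\ud s\,\ud\omega$ on
the cone. For any vector $J$, the difference $J-g(J,l)\nu$ is tangent to the
cone. In normal coordinates $\cJ^+(p_0)$ is a solid cone, so its boundary is
Lipschitz, vertex included. For a $C^1$ field $J$ with compact support in
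$\cJ^+(p_0)$, the divergence theorem thus reads
\begin{equation}\label{stokes}
\int_{\cJ^+(p_0)}\dv J\;\mu=-\int_{S^2}\!\int g(J,l)\,a\,\ud s\,\ud\omega .
\end{equation}
Finally, $\nabla\Gamma_0=2s\,l$ on the cone, so that $\ud\Gamma_0(\nu)=2s$ and
\begin{equation}\label{leray}
(\nabla\Gamma_0\cdot u)\,\mu_{\Gamma_0}=(l\cdot u)\,a\,\ud s\,\ud\omega .
\end{equation}

\section{Derivation of the formula for Dirac spinors}

\subsection{The field of one generator}

\begin{lemma}\label{retarded}
Let $q\in\cI^+(p_0)$ and $\omega\in S^2$. The generator $\gamma_\omega$ meets
$\cC^-(q)$ at exactly one point $p=\gamma_\omega(r_0)$, and
$\gamma_\omega(s)\in\cJ^-(q)$ if and only if $s\le r_0$. The numbers $r_0$ and
$r=g(l,\exp_p^{-1}q)$ are smooth positive functions of $(q,\omega)$, and
\begin{equation}\label{grad}
(\nabla^q\Gamma)(q,p)=2r\,\nabla r_0 .
\end{equation}
\end{lemma}

\begin{proof}
The set of $s$ with $\gamma_\omega(s)\in\cJ^-(q)$ is compact, because
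$\cJ^+(p_0)\cap\cJ^-(q)$ is compact. By transitivity of the causal relation it
is an interval $[0,r_0]$. Since $\cI^-(q)$ is open and contains $p_0$, we have
$r_0>0$ and $\gamma_\omega(r_0)\in\cC^-(q)$.

At any point of $\gamma_\omega\cap\cC^-(q)$, the future null vectors $l$ and $X$
are linearly independent, since $q$ is not on $\gamma_\omega$. At such a point,
\[
\partial_s\,\Gamma(q,\gamma_\omega(s))=-2g(l,X)<0 .
\]
As $\Gamma\ge0$ for $0\le s\le r_0$, this can happen only at $s=r_0$. The
implicit function theorem, applied to $\Gamma(q,\gamma_\omega(r_0))=0$, gives
the smoothness and \eqref{grad}.
\end{proof}

By \eqref{grad}, $\nabla r_0$ is the parallel transport to $q$ of the null
vector $X/r$, whose product with $l$ is $1$. So $r_0$ and $r$ are the two affine
parameters of \cite{Pe,Jo}.

\begin{definition}
Let $f(s)$ be a continuous section of $E$ along $\gamma_\omega$. Its
Li\'enard--Wiechert potential is the section of $E$ over $\cI^+(p_0)$ given by
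\begin{equation}\label{W}
W_\omega f(q)=\frac1{2r}\,U(q,\gamma_\omega(r_0))\,f(r_0)
+\int_0^{r_0}V(q,\gamma_\omega(s))\,f(s)\,\ud s .
\end{equation}
\end{definition}

\begin{lemma}\label{fubini}
For every $\eta\in C_0^\infty(\cI^+(p_0),E^*)$,
\[
\int\big\langle G\eta(\gamma_\omega(s)),f(s)\big\rangle\,\ud s
=\int_{\cI^+(p_0)}\langle\eta,W_\omega f\rangle\,\mu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{retarded}, within $\cI^+(p_0)$ we have
$\cC^+(\gamma_\omega(s))=\{r_0=s\}$ and $\cJ^+(\gamma_\omega(s))=\{r_0\ge s\}$.
By \eqref{grad}, the Leray measure in \eqref{G} is $\mu_{r_0}/2r$. The left-hand
side is therefore
\[
\int\ud s\int_{\{r_0=s\}}\frac{\langle\eta,Uf(s)\rangle}{2r}\,\mu_{r_0}
+\int\ud s\int_{\{r_0\ge s\}}\langle\eta,Vf(s)\rangle\,\mu ,
\]
with $U$ and $V$ evaluated at $(q,\gamma_\omega(s))$. Use
$\ud r_0\,\mu_{r_0}=\mu$ in the first term and exchange the integrals in the
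second.
\end{proof}

\subsection{Representation formula}

From now on, derivatives in $q$ are taken at fixed $\omega$.

\begin{proposition}\label{superposition}
Let $u$ be a $C^1$ section of $E$ over $\cJ^+(p_0)$ with $\D u=0$. Then, on
$\cI^+(p_0)$,
\[
u=\int_{S^2}\D w_\omega\,\ud\omega,
\qquad\text{where } w_\omega=W_\omega(a\;l\cdot u).
\]
\end{proposition}

\begin{proof}
Let $\alpha\in C_0^\infty(\cI^+(p_0),E^*)$ and put $\beta=\D^*G\alpha$. Then
$\D^*\beta=\alpha$. Hence $(\D^*)^2\beta=\D^*\alpha$, and the uniqueness in
Theorem \ref{hadamard} gives $\beta=G\D^*\alpha$. The support of $\beta$ meets
$\cJ^+(p_0)$ in a compact set. Therefore
\begin{align*}
\int\langle\alpha,u\rangle\,\mu
&=\int_{S^2}\!\int\langle G\D^*\alpha,\,l\cdot u\rangle\,a\,\ud s\,\ud\omega
&&\text{by \eqref{green} and \eqref{stokes},}\\
&=\int_{S^2}\!\int\langle\D^*\alpha,w_\omega\rangle\,\mu\,\ud\omega
&&\text{by Lemma \ref{fubini},}\\
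&=\int_{S^2}\!\int\langle\alpha,\D w_\omega\rangle\,\mu\,\ud\omega
&&\text{by \eqref{green}.}
\end{align*}
Here $w_\omega$ and its first derivatives in $q$ are continuous in $(q,\omega)$,
by \eqref{W} and Lemma \ref{retarded}. We may thus exchange the last two
integrals, and the claim follows because $\alpha$ is arbitrary.
\end{proof}

\subsection{Integral formula}

On each generator choose a parallel frame $(e_m)$ of $E$, and write
$l\cdot u=\theta^me_m$, with summation over $m$. For $q\in\cI^+(p_0)$, let
\[
e_m(q)=\tau(q,p)\,e_m(p),\qquad p=\gamma_\omega(r_0(q,\omega)).
\]
For each $\omega$, this makes $e_m$ a smooth field on $\cI^+(p_0)$, like $r_0$,
$r$ and $k=k(q,p)$.

\begin{theorem}\label{main}
Let $u$ be a $C^1$ section of $E$ over $\cJ^+(p_0)$ with $\D u=0$. For every
$q\in\cI^+(p_0)$,
\begin{equation}\label{formula}
u(q)=\int_{\sigma(q)}\left[\frac k{2r}\,(\nabla_l\theta^m-2\rho\,\theta^m)\,
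\nabla r_0\cdot e_m(q)+\theta^m\,\D\Big(\frac k{2r}\,e_m\Big)(q)\right]\mu_\sigma
+T(q),
\end{equation}
where $\theta^m$ and $\rho$ are evaluated at the point $p$ of $\sigma(q)$, and
the tail term is
\begin{equation}\label{tail}
T(q)=\int_{\sigma(q)}\nabla r_0\cdot V(q,p)(\nabla\Gamma_0\cdot u)\,
\frac{\mu_\sigma}{2r_0}
+\int_{\cD(q)}(\D^qV)(q,p)(\nabla\Gamma_0\cdot u)\,\mu_{\Gamma_0}.
\end{equation}
\end{theorem}

\begin{remark}
Two parallel frames on a generator differ by a constant matrix. The integrand of
\eqref{formula} is therefore independent of the frame, and the frames need not
be chosen continuously in $\omega$.
\end{remark}

\begin{proof}
By \eqref{W},
\[
w_\omega=(a\theta^m)(r_0)\,\frac k{2r}\,e_m
+\int_0^{r_0}V(l\cdot u)\,a\,\ud s .
\]
By \eqref{rho}, $\partial_s(a\theta^m)=a\,(\nabla_l\theta^m-2\rho\,\theta^m)$.
The product rule now gives
\begin{align*}
\D w_\omega={}&a\left[\frac k{2r}(\nabla_l\theta^m-2\rho\,\theta^m)\,
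\nabla r_0\cdot e_m+\theta^m\,\D\Big(\frac k{2r}\,e_m\Big)
+\nabla r_0\cdot V(l\cdot u)\right]_{s=r_0}\\
&+\int_0^{r_0}(\D^qV)(l\cdot u)\,a\,\ud s .
\end{align*}
Integrate over $\omega$ and apply Proposition \ref{superposition}. The surface
$\sigma(q)$ is the graph $s=r_0(q,\omega)$, on which $a\,\ud\omega=\mu_\sigma$
and $l=\nabla\Gamma_0/2r_0$. The set $\cD(q)$ is $\{s\le r_0(q,\omega)\}$, and
there we use \eqref{leray}.
\end{proof}

To write this in two-spinors, choose $o^A$ parallel along each generator with
$l^a=o^A\bar o^{A'}$, and transport it from $p$ to $q$ as above.

\begin{theorem}[Joudioux]\label{dirac}
Let $u=(\phi_A,\psi^{A'})$ be a $C^1$ solution of the Dirac equation on
$\cJ^+(p_0)$, with data $\phi_0=o^A\phi_A$ and $\psi^{1'}=\bar o_{A'}\psi^{A'}$
on the cone. Write $T=(T_A,T^{A'})$. For every $q\in\cI^+(p_0)$,
\begin{align*}
\phi_A(q)&=\int_{\sigma(q)}\left[\frac kr(\nabla_l\phi_0-2\rho\phi_0)
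(\nabla_{AA'}r_0)\,\bar o^{A'}
+\phi_0\,\nabla_{AA'}\Big(\frac kr\,\bar o^{A'}\Big)\right]\mu_\sigma+T_A(q),\\
\psi^{A'}(q)&=\int_{\sigma(q)}\left[\frac kr(\nabla_l\psi^{1'}-2\rho\psi^{1'})
(\nabla^{AA'}r_0)\,o_A
+\psi^{1'}\,\nabla^{AA'}\Big(\frac kr\,o_A\Big)\right]\mu_\sigma+T^{A'}(q).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{cliff}, $l\cdot u=i\sqrt2\,(\psi^{1'}o_A,\,-\phi_0\,\bar o^{A'})$.
Substitute this in \eqref{formula} and use \eqref{cliff} again. In each
component the constants multiply to $\frac12(i\sqrt2)(-i\sqrt2)=1$.
\end{proof}

\begin{remark}\label{misprints}
This is Theorem 2.12 of \cite{Jo}, with kernels written as linear maps and with
some misprints corrected. The statement there has $\rho$, $\bar k$ and $\D^pV$,
where its proof, like ours, gives $2\rho$, $k/r$ and $\D^qV$. It also has $2r$
in place of $2r_0$ in the first integral of \eqref{tail}. The denominator must
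be $2r_0$: the rescaling $l\mapsto cl$ sends $(r_0,r)$ to $(r_0/c,cr)$ and
leaves all the other terms unchanged.
\end{remark}

\section{Extension to higher spin}

\subsection{The formula for spin $\frac n2$}

Complete $o^A$ to a spin frame $\eps^A_{\mathbf A}$ which is parallel along the
generator. Let $\eps_A^{\mathbf A}$ be the dual frame, transported from $p$ to
$q$ as before.

\begin{theorem}[Joudioux]\label{higher}
Let $\phi_{AB\dots F}$ be a $C^1$ field on $\cJ^+(p_0)$ with $n\ge1$ indices,
symmetric or not, such that $\nabla^{AA'}\phi_{AB\dots F}=0$. For every
$q\in\cI^+(p_0)$,
\begin{align*}
\phi_{AB\dots F}(q)={}&\int_{\sigma(q)}\frac kr
\big(\nabla_l\phi_{0\mathbf B\dots\mathbf F}
-2\rho\,\phi_{0\mathbf B\dots\mathbf F}\big)(\nabla_{AA'}r_0)\,
\bar o^{A'}\eps^{\mathbf B}_B\cdots\eps^{\mathbf F}_F\;\mu_\sigma\\
&+\int_{\sigma(q)}\phi_{0\mathbf B\dots\mathbf F}\,
\nabla_{AA'}\Big(\frac kr\,\bar o^{A'}\eps^{\mathbf B}_B\cdots
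\eps^{\mathbf F}_F\Big)\,\mu_\sigma+T_{AB\dots F}(q).
\end{align*}
Here $T_{AB\dots F}$ is the unprimed part of \eqref{tail} for the section
$u=(\phi,0)$ of $E=\ds_{Dirac}\otimes\ds_{B\dots F}$.
\end{theorem}

\begin{remark}
This covers Proposition 3.11 and Theorem 3.13 of \cite{Jo}, with the tail term
read as in \eqref{tail}. For a given $q$ we may take the spin frame of
\cite{Jo}, whose second flagpole at $p$ points towards $q$. The frame on the
generator is then held fixed during the differentiation. The curvature
conditions required for symmetric fields with $n\ge3$ concern the existence of
solutions and do not enter the proof.
\end{remark}

\begin{proof}
Give $E$ the tensor product connection and let vectors act on the first factor
by \eqref{cliff}. This is a parallel Clifford multiplication. We have $\D u=0$
and
\[
l\cdot u=\big(0,\,-i\sqrt2\,\phi_{0\mathbf B\dots\mathbf F}\,
\bar o^{A'}\eps^{\mathbf B}_B\cdots\eps^{\mathbf F}_F\big).
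\]
The statement is the unprimed part of \eqref{formula}.
\end{proof}

\subsection{The flat case}

In Minkowski space take $p_0$ as origin. For $p\in\sigma(q)$, let $\iota^A$ be
the spinor with $o_A\iota^A=1$ whose flagpole is $X/r=\nabla r_0$. Then
\begin{equation}\label{flat}
q^{AA'}=r_0\,o^A\bar o^{A'}+r\,\iota^A\bar\iota^{A'}.
\end{equation}

\begin{theorem}[Penrose]
Let $\phi_{A\dots F}$ be a symmetric $C^1$ solution of
$\nabla^{AA'}\phi_{A\dots F}=0$ on $\cJ^+(p_0)$ in Minkowski space, with
$n\ge1$ indices. Let $\phi_0=\phi_{A\dots F}\,o^A\cdots o^F$. For every
$q\in\cI^+(p_0)$,
\begin{equation}\label{penrose}
\phi_{A\dots F}(q)=(-1)^n\int_{\sigma(q)}
\big(\nabla_l\phi_0-(n+1)\rho\,\phi_0\big)\,\iota_A\cdots\iota_F\,
\frac{\mu_\sigma}{2\pi r}.
\end{equation}
\end{theorem}

\begin{proof}
Let first $n=1$. In Theorem \ref{dirac} we have $k=1/2\pi$ and $T=0$, and $o^A$
does not depend on $q$. Since $r=g(l,q)$, we get
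$\bar o^{A'}\nabla_{AA'}r=\bar o^{A'}o_A\bar o_{A'}=0$, so the second term
vanishes. In the first term $(\nabla_{AA'}r_0)\,\bar o^{A'}=-\iota_A$. This
gives \eqref{penrose}.

For general $n$, fix a constant spinor $\kappa_{B'}$ and put
\[
\lambda^B(x)=x^{BB'}\kappa_{B'},\qquad
\chi_A=\phi_{AB\dots F}\,\lambda^B\cdots\lambda^F .
\]
Since $\nabla^{AA'}\lambda^B=\eps^{AB}\kappa^{A'}$ is skew in $A,B$ and $\phi$
is symmetric, $\nabla^{AA'}\chi_A=0$.

On a generator, $\lambda^B=c\,s\,o^B$ with the constant
$c=\bar o^{B'}\kappa_{B'}$, so $\chi_0=(cs)^{n-1}\phi_0$. Also $\rho=-1/s$,
because $a$ is proportional to $s^2$. Hence
\[
\nabla_l\chi_0-2\rho\,\chi_0
=(cs)^{n-1}\big(\nabla_l\phi_0-(n+1)\rho\,\phi_0\big).
\]
On $\sigma(q)$ we have $cs=c\,r_0=-\iota_B\lambda^B(q)$, by \eqref{flat}. The
case $n=1$, applied to $\chi_A$, is therefore exactly \eqref{penrose} contracted
with $\lambda^B(q)\cdots\lambda^F(q)$. As $q$ is timelike, $\lambda^B(q)$ runs
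through all spinors when $\kappa_{B'}$ does. Both sides of \eqref{penrose} are
symmetric in $B,\dots,F$, so they are equal.
\end{proof}

\bigskip
\noindent\textbf{Concluding remarks}
\begin{enumerate}
\item Only geodesic convexity is named as a hypothesis in \cite{Jo}, but the
compactness of $K=\cJ^+(p_0)\cap\cJ^-(q)$ is used there as well. It cannot be
dropped: in a thin convex tube around a timelike segment $[p_0,q]$ of Minkowski
space, $\sigma(q)$ is empty and $V=0$.

Working in a causal domain asks for nothing more. Suppose that $K$ is compact,
and let $O$ be a relatively compact open neighbourhood of $K$ in $\Omega_0$. The
causal relation of a convex domain is closed \cite[Lemma 14.2]{ON}. So for
$p'\in\cI^-(p_0)$ and $q'\in\cI^+(q)$ close enough to $p_0$ and $q$, the
connected set $\cJ^+(p')\cap\cJ^-(q')$ misses $\partial O$, and hence lies in
$O$. Then $\Omega=\cI^+(p')\cap\cI^-(q')$ is a causal domain containing $K$.

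\item Each generator contributes an exact solution. Indeed, take
$\eta=(\D^*)^2\alpha$ in Lemma \ref{fubini}, with
$\alpha\in C_0^\infty(\cI^+(p_0),E^*)$. Then $G\eta=\alpha$ vanishes on the
generator, so $\D w_\omega$ is a weak solution of the Dirac equation in
$\cI^+(p_0)$ for each $\omega$.
\end{enumerate}

\end{document}
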